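\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\EE{\mathsf E}
\def\PP{\mathsf P}
\def\HH{\mathsf H}
\def\CC{\mathcal C}
\def\LL{\mathcal L}
\def\eps{\varepsilon}

\begin{document}
\title{\textbf{Integral equations for Rost's reversed barriers:\\ arbitrary laws and measurable boundaries}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Rost's reversed barrier satisfies a nonlinear integral equation of Volterra type for arbitrary initial and target laws on the real line, atoms included. When the initial law is carried by a gap of the target law, the solution is unique among all measurable boundaries. No monotonicity, continuity or initial condition is required.

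For general laws uniqueness fails. Among the reversed barriers that solve the equation, Rost's is singled out by absorbing mass absolutely continuously in time, and mere continuity does not suffice. We also prove that a time discretisation of the equation converges with a sharp rate, uniformly in the two laws.
\end{abstract}
\textbf{MSC2010:} 60G40, 60J65, 60J55, 35R35, 45D05.
\vspace{8pt}

\noindent\textbf{Key words:} Skorokhod embedding, Rost's reversed barriers, optimal stopping, free-boundary problems, Volterra integral equations.

\section{Introduction}

Given probability laws $\nu$ and $\mu$ on $\RR$ and a Brownian motion $B$ with $B_0\sim\nu$, the Skorokhod embedding problem asks for a stopping time $\tau$ with $B_\tau\sim\mu$ (see \cite{Ob04} for a survey). The solution of Rost \cite{Rost71}, in the form given to it by Chacon \cite{Chacon85}, stops $B$ when it leaves an open set $\CC_t$ that grows with $t$. The complement of these sets in time-space is called a \emph{reversed barrier}. It has been constructed by Cox and Peskir \cite{CP15}, and it is linked to optimal stopping and to the Stefan problem in \cite{McC91,CW13,DeA18,KK21,CG23}.

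De Angelis and Kitapbayev \cite[Thm.~2.3]{DK17} characterised the barrier by a system of Volterra equations. Their theorem has three restrictions. The law $\mu$ has no atoms. The law $\nu$ is carried by a gap of $\mu$, so that $\CC_t$ is an interval $(-s_-(t),s_+(t))$. Finally, $(s_+,s_-)$ is unique only among increasing, left-continuous functions with prescribed initial values. Here we remove the first and the third restriction, and we determine what survives without the second.

If $\mu$ has an atom, the system of \cite{DK17} has no global solution, because an atom is filled gradually. Once the filled fraction is included among the unknowns, the equation holds for \emph{all} $\nu$ and $\mu$ (Theorem \ref{thm:ex}). In the geometry of \cite{DK17}, and for every $\mu$, it has exactly one solution among \emph{all measurable} boundaries (Theorem \ref{thm:two}). In a general geometry this is false. There, a reversed barrier solving the equation is Rost's if and only if it absorbs mass absolutely continuously in time (Theorem \ref{thm:gen}). We construct a spurious solution that absorbs mass continuously (Proposition \ref{prop:cantor}). We also prove convergence of a version of the algorithm proposed in \cite[Sec.~4]{DK17}, where the convergence proof was left aside.

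The usual route to uniqueness for free-boundary integral equations is the argument of Peskir \cite{Pe05}, which treats continuous boundaries and which \cite{DK17} extends to monotone ones. It starts a Brownian path on the far side of a competing boundary and uses the equation at the point where the path meets that boundary. A measurable boundary can jump over the path, so this step is not available. Instead we count the crossings of a candidate value function with affine majorants of the gain function, in the spirit of Sturm's theorem on zeros of parabolic equations (see \cite{An88}). We know of no earlier uniqueness result in the measurable class for equations of this kind.

For Root's barrier a related equation was found by Gassiat, Mijatovi\'c and Oberhauser \cite{GMO15}, for atom-less targets and with uniqueness among continuous functions. Our derivation of the equation through expected local times is close to theirs. The existence of Rost's barrier and its optimal stopping representation are known, under the gap condition \cite{CP15,DeA18} or under convex order \cite{CW13,CG23}. We give a short proof because we assume neither. It combines Rost's theorem on stopping distributions with Chacon's idea of shifting the barrier in time, as \cite{GOZ21} does for Root's barrier.

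Section \ref{sec:sett} contains the setting and the statements, and Section \ref{sec:proof} the proofs. Section \ref{sec:num} deals with the numerical solution.

\section{Setting, background material and results}\label{sec:sett}

Let $B$ be a standard Brownian motion with local times $(L^x_t)$. We write $\PP_x$ when $B_0=x$ and $\PP_\nu$ when $B_0\sim\nu$. For $t>0$ and a finite signed measure $\kappa$, with total variation $\|\kappa\|$, put
\[
p_t(x):=\frac{e^{-x^2/2t}}{\sqrt{2\pi t}},\qquad P_t\kappa(x):=\int p_t(x-y)\kappa(dy),\qquad g_t(x):=\int_0^tp_s(x)\,ds=\EE_0L^x_t .
\]
We set $p_t=g_t=0$ for $t\le0$. ``Increasing'' is meant in the weak sense.

Rost's embedding stops the common mass $\nu\wedge\mu$ at time zero and then embeds $(\mu-\nu)^+$ starting from $(\nu-\mu)^+$ (see \cite{CW13}). So we lose nothing by assuming throughout that \emph{$\nu$ and $\mu$ are mutually singular} probability measures. No moment condition is imposed.

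As in \cite{McC91,DeA18}, with $F_\nu,F_\mu$ the distribution functions, we consider the optimal stopping problem
\begin{equation}\label{eq:u}
u(t,x):=\sup_{\sigma\le t}\EE_xG(B_\sigma)-G(x),\qquad G(x):=2\int_0^x(F_\nu-F_\mu)(y)\,dy .
\end{equation}
Define $\CC_t:=\{x:u(t,x)>0\}$ and
\begin{equation}\label{eq:tau}
\tau:=\inf\{t>0:B_t\notin\CC_t\},\qquad \lambda^*_t:=\PP_\nu(B_\tau\in\cdot\,,\ \tau\le t).
\end{equation}

Let $0<T\le\infty$. A \emph{flow} is a family of measures $\lambda_t(dy)=\alpha(t,y)\mu(dy)$, $0<t<T$, with $\alpha$ Borel and $0\le\alpha\le1$. Flows that agree for a.e.\ $t$ are identified. The \emph{potential} of a flow is
\begin{equation}\label{eq:w}
w^\lambda(t,x):=\int_0^t\int_\RR p_{t-s}(x-y)\,(\nu-\lambda_s)(dy)\,ds .
\end{equation}
A \emph{solution of the integral equation} is a flow $\lambda$ together with open sets $A_t\subset\RR$ such that, for a.e.\ $t\in(0,T)$,
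\begin{gather}
\lambda_t=\mu\text{ on }A_t,\qquad \nu\text{ and }\lambda_t\text{ are carried by }\overline{A_t},\label{eq:side}\\
w^\lambda(t,x)=0\quad\text{for all }x\in\partial A_t.\label{eq:int}
\end{gather}

\begin{theorem}\label{thm:ex}
For any $\nu$ and $\mu$ the following hold.
\begin{itemize}
\item[(i)] The sets $\CC_t$ are open and increasing. Under $\PP_\nu$ we have $0<\tau<\infty$ a.s.\ and $B_\tau\sim\mu$.
\item[(ii)] $u=w^{\lambda^*}$, and $(\CC_t,\lambda_t^*)$ satisfies \eqref{eq:side}--\eqref{eq:int} for every $t>0$. If $\mu$ is atom-less, then $\lambda_t^*=\mu|_{\CC_t}$.
\item[(iii)] The law of $\tau$ has a density, which is bounded by $1/(2t)$.
\end{itemize}
\end{theorem}

We turn to uniqueness. The gap condition (D.1) of \cite{DK17} implies, with a suitable choice of origin, the following.
\begin{itemize}
\item[(S)] There are $a_\pm\in[0,\infty]$ such that $\nu([-a_-,a_+])=1$ and $\mu((-a_-,a_+))=0$.
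\end{itemize}
It always holds when $\nu$ is a Dirac mass. Under (S) the unknowns are a flow $\lambda$ and two functions $r_\pm:(0,T)\to[a_\pm,\infty]$. They must satisfy, for a.e.\ $t$,
\begin{gather}
\mu|_{(-r_-(t),r_+(t))}\le\lambda_t\le\mu|_{[-r_-(t),r_+(t)]},\label{eq:side2}\\
\int_0^t\int_\RR p_{t-s}(\pm r_\pm(t)-y)\,(\nu-\lambda_s)(dy)\,ds=0.\label{eq:int2}
\end{gather}
If $a_+=\infty$ there is no equation on the right side. If $a_+<\infty$ and $r_+(t)=\infty$, the equation on that side is read as: $w^\lambda(t,x)\ge0$ for some arbitrarily large $x$. The same conventions apply on the left. For atom-less $\mu$, \eqref{eq:side2} determines $\lambda$, and \eqref{eq:int2} is the system of \cite{DK17} with time reversed.

\begin{theorem}\label{thm:two}
Assume (S). Then $\CC_t=(-s_-(t),s_+(t))$ for increasing, left-continuous functions $s_\pm\ge a_\pm$. For any $T\in(0,\infty]$ the triple $(s_+,s_-,\lambda^*)$ solves \eqref{eq:side2}--\eqref{eq:int2}, and every solution $(r_+,r_-,\lambda)$ coincides with it for a.e.\ $t\in(0,T)$.
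\end{theorem}

\begin{remark}\label{rem}
\upshape (a) The extra unknown is needed. If $y$ is an atom of $\mu$, then by Theorem \ref{thm:ex} the map $t\mapsto\lambda_t^*(\{y\})$ passes continuously from $0$ to $\mu(\{y\})$. Hence, for $T=\infty$, no solution has the form $\lambda_t=\mu|_{I_t}$ with intervals $I_t$, whichever endpoints are included.

(b) Some condition at infinity is needed too. One could otherwise follow Rost's solution up to a time $t_0$, and take $A_t=\RR$ and $\lambda_t=\mu$ afterwards.
\end{remark}

Without (S) a condition at infinity no longer excludes spurious solutions. We call a flow \emph{absolutely continuous} if it has a version with $\lambda_0=0$ and $\|\lambda_{t'}-\lambda_t\|\le\int_t^{t'}k(s)\,ds$ for $0\le t<t'<T$, where $k\in L^1_{\rm loc}([0,T))$. For an increasing flow this only says that the absorbed mass $\lambda_t(\RR)$ is an absolutely continuous function of $t$ that starts from $0$.

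\begin{theorem}\label{thm:gen}
Let $\nu$ and $\mu$ be arbitrary and let $(A_t,\lambda_t)$ solve \eqref{eq:side}--\eqref{eq:int}.
\begin{itemize}
\item[(i)] $\lambda=\lambda^*$ if and only if $w^\lambda\ge0$.
\item[(ii)] Suppose that the sets $A_t$ increase, or that $w^\lambda$ vanishes on the whole boundary of $\{(t,x):x\in A_t\}$ in $(0,T)\times\RR$. Then $\lambda=\lambda^*$ if and only if $\lambda$ is absolutely continuous.
\end{itemize}
When $\lambda=\lambda^*$, Rost's barrier is recovered as $\CC_t=\{x:w^\lambda(t,x)>0\}$.
\end{theorem}

Rost's solution satisfies both alternatives in (ii). We do not know whether they can be dropped. Absolute continuity, on the other hand, cannot be weakened to continuity.

\begin{prop}\label{prop:cantor}
There are compactly supported $\nu,\mu$ and a solution $(A_t,\lambda_t)_{t>0}$ with $\lambda\ne\lambda^*$ such that: $A_t$ and $\lambda_t$ are increasing; $t\mapsto\lambda_t$ is continuous in total variation, with $\lambda_0=0$; and, for each $t>0$, $w^\lambda(t,x)>0$ when $|x|$ is large.
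\end{prop}

Our proofs use the following case of Rost's theorem on stopping distributions. It is that theorem applied to the transient process $(t,B_t)$.

\begin{theorem}[Rost \cite{Rost70,Rost71}]\label{thm:rost}
Let $\pi$ be a finite measure on $[0,\infty)\times\RR$ such that $\int p_{t-s}(x-y)\pi(ds,dy)\le P_t\nu(x)$ for a.e.\ $(t,x)$. Then there is a randomised stopping time $\rho\in[0,\infty]$ with $\PP_\nu((\rho,B_\rho)\in\cdot\,,\ \rho<\infty)=\pi$.
\end{theorem}

\section{Proof of the main theorems}\label{sec:proof}

Let $\LL:=\partial_t-\frac12\partial_{xx}$, acting on distributions. A continuous function $f$ is \emph{subcaloric} if $\LL f\le0$, \emph{supercaloric} if $\LL f\ge0$, and \emph{caloric} if $\LL f=0$. We use the weak and strong maximum principles and Harnack's inequality (see \cite{Wa12}), together with two consequences.
\begin{itemize}
\item[(P)] Let $f\ge f_0$ be continuous, with $f_0$ subcaloric and $f$ subcaloric on $\{f>f_0\}$. Then $f$ is subcaloric, being the limit of $\max(f-\eps,f_0)$ as $\eps\downarrow0$.
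\item[(M)] Let $f$ be bounded and continuous on $[0,S]\times\RR$, subcaloric on $\{f>0\}$, with $f(0,\cdot)\le0$. Then $f\le0$, because $f^+$ is subcaloric by (P).
\end{itemize}

The potentials \eqref{eq:w} form an equicontinuous family, and $|w^\lambda(t,x)|\le\int g_t(x-y)(\nu+\mu)(dy)$. So they vanish at $t=0$ and tend to $0$ as $|x|\to\infty$, uniformly for bounded $t$. Since $\frac12G''=\nu-\mu$, we have
\begin{equation}\label{eq:pde}
\LL w^\lambda=\nu-\lambda_t,\qquad \LL(w^\lambda+G)=\mu-\lambda_t\ge0 .
\end{equation}
Finally, let $B$ start from $y$ at time $s$ and let $\rho\ge s$ be a randomised stopping time. By the strong Markov property, the expected local time at $x$ during $[s,t\wedge\rho]$ equals
\begin{equation}\label{eq:loc}
g_{t-s}(x-y)-\EE\big[g_{t-\rho}(x-B_\rho);\ \rho<\infty\big].
\end{equation}

\subsubsection*{3.1~~A representation of the value function}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
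Since $|G'|\le2$, standard optimal stopping theory applies (see \cite[Secs.~2.2 and 7.1]{PS06}). The function $u$ is continuous and increasing in $t$, and $0\le u\le2\sqrt t$. Moreover $u+G$ is supercaloric, and it is caloric on $\{u>0\}$. Thus $\LL u\ge\nu-\mu$, with equality on $\{u>0\}$.
\medskip

\emph{Step 1: $u$ is the potential of an increasing flow.} Apply (P) with $f_0:=-\int g_t(x-y)\nu(dy)$ and $f:=u+f_0$. This gives $\LL u\le\nu$. Hence $\LL u=\nu-\lambda_t$ for a flow with $\lambda_t=\mu$ on $\CC_t$, and $u=w^\lambda$ by (M).

For $\delta>0$ the function $f(t,x):=u(t+\delta,x)-u(t,x)$ is nonnegative, and $\LL f=\lambda_t-\lambda_{t+\delta}$. Where $f>0$ we have $\lambda_{t+\delta}=\mu$, so $\LL f\le0$ there. By (P), $\LL f\le0$ everywhere. So $\lambda$ has a version $\lambda_t=\pi([0,t]\times\cdot\,)$, where $\pi$ is a measure on $[0,\infty)\times\RR$ whose space marginal is at most $\mu$. By right-continuity, $\lambda_t=\mu$ on $\CC_t$ for every $t$. It follows that $\pi((t,\infty)\times\CC_t)=0$ for every $t$, so $\pi$ is carried by $\{u=0\}$. Also
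\begin{equation}\label{eq:rep}
u(t,x)=\int g_t(x-y)\nu(dy)-\int g_{t-s}(x-y)\pi(ds,dy).
\end{equation}

\emph{Step 2: a randomised embedding.} Since $\partial_tu\ge0$, \eqref{eq:rep} shows that Theorem \ref{thm:rost} applies to $\pi$. Let $\rho$ be the resulting stopping time. By \eqref{eq:loc} and \eqref{eq:rep},
\begin{equation}\label{eq:uL}
u(t,x)=\EE_\nu L^x_{t\wedge\rho}.
\end{equation}
The law of $B_0$ on $\{\rho=0\}$ is dominated by both $\nu$ and $\mu$, so $\rho>0$ a.s. Suppose $\PP_\nu(\rho=\infty)>0$. Then $u(t,x)\to\infty$ as $t\to\infty$ for each $x$, so $\CC_t\uparrow\RR$ and $\pi$ has mass one, which is a contradiction. Thus $\rho<\infty$ a.s.\ and $B_\rho\sim\mu$. Since $\pi$ is carried by $\{u=0\}$, we have $\tau\le\rho$.
\medskip

\emph{Step 3: $\rho=\tau$.} Put $K_t:=\RR\setminus\CC_t$ and $\varphi(x):=\sup\{t\ge0:x\in K_t\}$, so that $x\in K_t$ if and only if $t\le\varphi(x)$. Let $\tau^\circ:=\inf\{t>0:t<\varphi(B_t)\}$. By \eqref{eq:uL} and the continuity of local time, almost surely $L^x_{r\wedge\rho}=0$ for all rational $r$ and all $x\in K_r$.

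If $\tau^\circ<\rho$, there are rationals $0<q<r$ such that the first visit $H$ to $K_r$ from time $q$ on satisfies $H<r\wedge\rho$. But the local time at $B_H$ increases immediately after $H$, almost surely. Hence $\rho\le\tau^\circ$ a.s.

Now we shift the barrier, as in \cite{Chacon85}. For $0\le\eps<\delta$ let $\tau_{\delta,\eps}:=\inf\{t\ge\delta:t\le\varphi(B_{t-\eps})\}$. If $\eps>0$ then $\tau^\circ\le\tau_{\delta,\eps}$. The laws of $\tau_{\delta,\eps}$ and $\tau_{\delta,0}$ differ in total variation by at most $\|p_\delta-p_{\delta-\eps}\|_{L^1}$. Also $\tau_{\delta,0}\downarrow\tau$ as $\delta\downarrow0$. Letting $\eps\downarrow0$ and then $\delta\downarrow0$, we get $\EE_\nu e^{-\tau^\circ}\ge\EE_\nu e^{-\tau}$. So $\tau=\rho=\tau^\circ$ a.s. This proves (i), and shows that $\lambda=\lambda^*$.
\medskip

\emph{Step 4: the remaining claims.} Fix $t>0$. A Brownian motion returns to its starting point immediately, and $\tau>0$. Hence $\nu(\CC_t)=1$. During $[0,t\wedge\tau)$ the path stays in the component of $\CC_t$ in which it started. Together with \eqref{eq:uL} this gives
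\begin{equation}\label{eq:comp}
\begin{gathered}
\nu(J)>0\text{ for each component $J$ of }\CC_t,\\
\lambda_t^*\text{ is carried by the union of the closures }\overline J.
\end{gathered}
\end{equation}
The components have countably many endpoints, so (ii) follows.

On $\{t<\tau\le t+\delta\}$ the first entry into $K_t$ occurs in $(t,t+\delta]$. It occurs at one of the (at most two) endpoints of the starting component. The hitting time of any other point than the starting one has a density bounded by $(2\pi e)^{-1/2}s^{-1}$ at time $s$. Therefore
\begin{equation}\label{eq:dens}
\PP_\nu(t<\tau\le t+\delta)\le\delta/(2t),
\end{equation}
and (iii) follows.
\end{proof}

The proof of \eqref{eq:dens} applies to the hitting time of any closed reversed barrier. We also note that $\PP_\nu(\tau>t)>0$ for every $t$. Indeed this holds for some small time $\delta$, and afterwards the path stays in $\CC_\delta$ up to time $t$ with positive probability.

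\begin{lemma}\label{lem:comp}
Let $\eta\ge0$ and let $\lambda$ be a flow. Suppose that, for a.e.\ $t\le S$, $\lambda_t=\mu$ on $\{w^\lambda(t,\cdot)>\eta\}$ and $\lambda_t=0$ on $\{w^\lambda(t,\cdot)<-\eta\}$. Then $|w^\lambda-u|\le\eta$ on $[0,S]\times\RR$.
\end{lemma}
\begin{proof}
We have $\LL(w^\lambda-u)=\lambda_t^*-\lambda_t$. Where $w^\lambda-u>\eta$ we have $\lambda_t=\mu\ge\lambda^*_t$. Where $u-w^\lambda>\eta$, either $u>0$ and $\lambda^*_t=\mu$, or $w^\lambda<-\eta$ and $\lambda_t=0$. Apply (M) to $\pm(w^\lambda-u)-\eta$.
\end{proof}

\subsubsection*{3.2~~Uniqueness among measurable boundaries}

In this subsection (S) holds. We fix a flow $\lambda$ and write $w:=w^\lambda$ and $V:=w+G$. We use the equations only through two of their consequences. When $a_+<\infty$, for a.e.\ $t$ and all $y\ge a_+$:
\begin{itemize}
\item[(H1)] if $w(t,\cdot)>0$ on $[a_+,y]$, then $\lambda_t=\mu$ on $[a_+,y]$;
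\item[(H2)] if $w(t,\cdot)<0$ on $[y,\infty)$, then $\lambda_t=0$ on $[y,\infty)$.
\end{itemize}
The mirror statements on the left, when $a_-<\infty$, are included in (H1) and (H2). A solution of \eqref{eq:side2}--\eqref{eq:int2} satisfies both conditions, since $r_+(t)>y$ in the first case and $r_+(t)<y$ in the second. (If $a_+=a_-=0$, then $\nu=\delta_0$ and $\mu(\{0\})=0$.)

\begin{prop}\label{prop:relax}
If a flow satisfies (H1) and (H2), then it equals $\lambda^*$.
\end{prop}

The proof needs two lemmas. The first provides a point that separates the two sides for a short time.

\begin{lemma}\label{lem:anchor}
Under (H1) there is $x_*\in[-a_-,a_+]$ such that $h(t):=w(t,x_*)$ is strictly increasing on some interval $[0,\delta]$.
\end{lemma}
\begin{proof}
If $\nu$ charges $(-a_-,a_+)$, let $x_*$ be a point of its support in that interval. Otherwise let $x_*$ be an atom of $\nu$. In both cases $\mu(\{x_*\})=0$ and
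\begin{equation}\label{eq:small}
P_t\mu(x_*)=o\big(P_t\nu(x_*)\big)\quad\text{as }t\downarrow0.
\end{equation}
We claim that $\lambda_s=\mu$ on $I_s:=\{y:|y-x_*|\le2\sqrt s\}$ for a.e.\ small $s$. In the first case $\mu(I_s)=0$ for small $s$. In the second, scaling gives, for $x\in I_s$,
\[
s^{-1/2}w(s,x)\ge\nu(\{x_*\})g_1(2)-\int g_1\big((s^{-1/2}|y-x_*|-2)^+\big)\mu(dy).
\]
The integral tends to $0$ with $s$, so the claim follows from (H1). We may thus take $\alpha(s,\cdot)=1$ on $I_s$ for small $s$.

For $\xi:=y-x_*\ne0$ put $\Phi_y(t):=\int_0^tp_{t-s}(\xi)\alpha(s,y)\,ds$. With a dot for the time derivative,
\[
\dot\Phi_y(t)=p_t(\xi)-\int_0^t\dot p_{t-s}(\xi)\big(1-\alpha(s,y)\big)ds .
\]
Let $t$ be small. If $\xi^2\ge t$, then $\dot p_r(\xi)\ge0$ for $r\le t$, so $\dot\Phi_y(t)\le p_t(\xi)$. If $\xi^2<t$, the integrand vanishes for $s\ge t/4$. Since $-\dot p_r(\xi)\le-\dot p_r(0)$, we then get
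\[
\dot\Phi_y(t)\le p_t(\xi)+p_{3t/4}(0)-p_t(0)\le p_{3t/4}(0)\le2p_t(\xi).
\]
Hence $h(t')-h(t)\ge\int_t^{t'}(P_s\nu-2P_s\mu)(x_*)\,ds$ for small $t<t'$. This is positive by \eqref{eq:small}.
\end{proof}

The second lemma is the main step. It says that no piece of $\{w>0\}$ can become detached.

\begin{lemma}\label{lem:detach}
Assume (H1), let $a:=a_+<\infty$, and suppose that $h$ is increasing on $[0,S]$, where $S<T$. If $t\le S$, $a\le x<y$ and $w(t,x)\le0$, then $w(t,y)\le0$.
\end{lemma}
\begin{proof}
By (S), $G$ is convex on $[x_*,a]$ and concave on $[a,\infty)$, and $w$ is subcaloric for $x>a$. Fix $\eps>0$, and choose $R>a$ with $|w|<\eps/2$ on $[0,S]\times[R,\infty)$. Let $\mathcal A$ be the set of affine functions $\ell$ with $|\ell'|\le2$ and $\ell\ge G$ on $[a,\infty)$. Note that
\begin{equation}\label{eq:Vl}
V-\ell\le w\quad\text{on $[a,\infty)$, for all }\ell\in\mathcal A.
\end{equation}
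Call a time $t\le S$ \emph{bad} if there are $\ell\in\mathcal A$ and $x_*\le x\le y$ such that
\begin{equation}\label{eq:bad}
V(t,x)\le\ell(x),\qquad V(t,y)\ge\ell(y)+\eps .
\end{equation}
Taking for $\ell$ a supporting line of $G|_{[a,\infty)}$ at $y$, we see that
\begin{equation}\label{eq:isbad}
a\le x<y,\quad w(t,x)\le0,\quad w(t,y)\ge\eps\qquad\Longrightarrow\qquad t\text{ is bad}.
\end{equation}
Since $\eps$ is arbitrary, it suffices to show that there are no bad times.

By \eqref{eq:Vl}, condition \eqref{eq:bad} forces $y<R$. So the quadruples $(t,\ell,x,y)$ that satisfy it form a compact set. Time $0$ is not bad. Indeed $V(0,\cdot)=G$, so we would have $y<a$; but $G-\ell$ is convex on $[x,a]$ and nonpositive at both ends. Hence, if bad times exist, there is a first one, $t_0>0$. Let $\ell,x,y$ be as in \eqref{eq:bad} at time $t_0$, and put $z:=V-\ell$.

Let $y_1<y<y_2$ be the points nearest to $y$ at which $z(t_0,\cdot)=\eps/2$. They exist, and $x<y_1$. Choose $\delta\in(0,t_0)$ such that $z>0$ on $[t_0-\delta,t_0]\times[y_1,y_2]$ and $z<\eps$ on $[t_0-\delta,t_0]\times\{y_1,y_2\}$.
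\medskip

\emph{Step 1: $z<\eps$ on $[t_0-\delta,t_0)\times[y_1,y_2]$.} Take $t\in[t_0-\delta,t_0)$ and suppose that $z(t,\cdot)>0$ on $[x_*,y_1]$. Since $h$ is increasing, $z$ is then positive on the parabolic boundary of $[t,t_0]\times[x_*,y_1]$. It is supercaloric by \eqref{eq:pde}, so $z(t_0,x)>0$, which is false. Thus $z(t,\cdot)\le0$ somewhere in $[x_*,y_1]$. As $t$ is not bad, the claim follows.
\medskip

\emph{Step 2: zeros of $w$ just before $t_0$.} We have $z(t_0,y)\ge\eps$. By Step 1 and the maximum principle, $z$ is not caloric in $(t,t_0)\times(y_1,y_2)$ for any $t\in[t_0-\delta,t_0)$. By \eqref{eq:pde} there are therefore times $t_n\uparrow t_0$ in $(t_0-\delta,t_0)$ at which (H1) holds and $\lambda_{t_n}\ne\mu$ on $(y_1,y_2)$.

Since $\mu((x_*,a))=0$, (H1) gives points $x_n\in[a,y_2]$ with $w(t_n,x_n)\le0$. By \eqref{eq:Vl}, $z(t_n,x_n)\le0$, so $x_n<y_1$. In particular $y>a$, and $w(t_0,y)\ge\eps$ by \eqref{eq:Vl}. Along a subsequence, $x_n\to x_\infty\in[a,y_1]$, and $w(t_0,x_\infty)\le0$.
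\medskip

\emph{Step 3: an earlier bad time.} Choose $c\in(x_\infty,y)$ with $w(t_0,c)<\eps$. For large $n$ we have $x_n<c$ and $w<\eps$ on $[t_n,t_0]\times\{c,R\}$. The function $w$ is subcaloric in $(t_n,t_0)\times(c,R)$, and $w(t_0,y)\ge\eps$. So $w(t_n,\cdot)\ge\eps$ somewhere in $[c,R]$. By \eqref{eq:isbad} the time $t_n<t_0$ is bad, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:relax}]
Suppose that $h$ is increasing on $[0,S]$, $S<T$. We first show that $w=u$ up to time $S$. Lemma \ref{lem:detach}, its mirror image and (H1) give $\lambda_t=\mu$ on $\{w(t,\cdot)>0\}$ for a.e.\ $t\le S$.

Next let $w(t,y)<0$ with $t\le S$ and $y\ge a_+$. Then $w(\cdot,y)<0$ on some interval $[t-\delta,t]$. By Lemma \ref{lem:detach}, $w\le0$ on $[t-\delta,t]\times[y,\infty)$. The strong maximum principle gives $w(t,\cdot)<0$ on $[y,\infty)$. The same holds on the left. So (H2) yields $\lambda_t=0$ on $\{w(t,\cdot)<0\}$ for a.e.\ $t\le S$. By Lemma \ref{lem:comp}, $w=u$ on $[0,S]\times\RR$.

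Let $t_1$ be the supremum of such $S$. It is positive by Lemma \ref{lem:anchor}. Suppose $t_1<T$. Then $w=u$ up to time $t_1$, and $h>0$ on $(0,t_1]$. By (H1) and \eqref{eq:pde}, $V$ is caloric in a neighbourhood of the segment $(0,t_1]\times\{x_*\}$. So $\partial_tV$ is caloric there, and it is nonnegative for $t\le t_1$. If $\dot h(t_1)=0$, the strong maximum principle gives $\dot h=0$ on $(0,t_1]$, which is false. Hence $\dot h>0$ near $t_1$, contrary to the definition of $t_1$. Therefore $w=u$ on $[0,T)\times\RR$, and $\lambda=\lambda^*$ by \eqref{eq:pde}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The function $u\ge0$ is supercaloric for $x\in(-a_-,a_+)$. If $u(t,\cdot)$ vanished at such a point, it would vanish on $[-a_-,a_+]$, contradicting $\nu(\CC_t)=1$. By \eqref{eq:comp}, every component of $\CC_t$ meets $[-a_-,a_+]$. So $\CC_t$ is an interval $(-s_-(t),s_+(t))$ with $s_\pm(t)\ge a_\pm$. The functions $s_\pm$ are increasing and left-continuous, because $u$ is continuous and increasing in $t$. By Theorem \ref{thm:ex}, $(s_+,s_-,\lambda^*)$ is a solution.

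Let $(r_+,r_-,\lambda)$ be any solution. Proposition \ref{prop:relax} gives $\lambda=\lambda^*$ and $w=u$. Hence $r_+\ge s_+$ outside a null set $N$, which we choose so that $\lambda_t=\lambda_t^*$ and \eqref{eq:side2} also hold outside it.

Suppose that $s_+<q<r_+$ at two times $t<t'$ outside $N$, with the same rational $q$. Then $\lambda^*_t=\mu$ on $[a_+,q]$, so no mass is embedded in $[a_+,q]$ after time $t$. Yet with positive probability $\tau>t$ and the path then reaches $q$ before time $t'$ while staying above $-s_-(t)$. On this event $B_\tau\in[a_+,q]$, a contradiction. So $r_+=s_+$ outside $N$ and a countable set. The argument for $r_-$ is the same.
\end{proof}

\subsubsection*{3.3~~Uniqueness for arbitrary laws}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Write $w:=w^\lambda$. The ``only if'' parts and the last sentence follow from Theorem \ref{thm:ex}. Let $N$ be the null set of times at which \eqref{eq:side} or \eqref{eq:int} fails.

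(i) Assume $w\ge0$. On $\{u>w\}$ we have $u>0$, so $\LL(u-w)=\lambda_t-\mu\le0$ there. By (M), $u\le w$.

Let $t\notin N$, let $J$ be a component of $\CC_t$, and let $x\in\overline J$ satisfy $w(t,x)>0$. Then $w(t,\cdot)>0$ on the interval $J\cup\{x\}$, so this interval misses $\partial A_t$. It meets $\overline{A_t}$, because $\nu(J)>0$. Hence it lies in $A_t$, where $\lambda_t=\mu$. By \eqref{eq:comp} this shows that $\lambda_t\ge\lambda^*_t$ on $\{w(t,\cdot)>0\}$. Thus $w-u$ is subcaloric where it is positive. By (M), $w=u$, and so $\lambda=\lambda^*$.

(ii) Let $\lambda$ be absolutely continuous. By (i) it suffices to prove that $w\ge0$. Fix $S<T$.
\medskip

\emph{Step 1: $w(t,\cdot)=0$ off $A_t$, for a.e.\ $t$.} Let $Z$ be the closure of $\{(t,x):t\in(0,S]\setminus N,\ x\notin A_t\}$. Suppose that $|w|$ has a positive maximum on $Z$. Let $(t_0,x_0)$ be a maximiser with $t_0$ minimal, so that $t_0>0$. Take an open rectangle $(t_0-\delta,t_0+\delta)\times J$ around it on which $w\ne0$.

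There are times $t_n\to t_0$ outside $N$ with $J\not\subset A_{t_n}$. Since $J$ misses $\partial A_{t_n}$, it misses $A_{t_n}$. Under either alternative in (ii), it follows that $J$ misses $A_t$, and hence $\overline{A_t}$, for all $t\in(t_0-\delta,t_0)$. So $(t_0-\delta,t_0)\times J\subset Z$, and $w$ is caloric there by \eqref{eq:side}. The strong maximum principle contradicts the minimality of $t_0$.
\medskip

\emph{Step 2: the flow moves only where $\partial_tw=0$.} Since $C_0(\RR)$ is separable, we can write $\lambda_t=\int_0^t\dot\lambda_s\,ds$ in the weak sense, with signed measures satisfying $\|\dot\lambda_s\|\le k(s)$. By Fubini's theorem, $w(t,x)=\int_0^tv(s,x)\,ds$ for all $(t,x)$, where
\[
v(t,\cdot):=P_t\nu-\int_0^tP_{t-s}\dot\lambda_s\,ds .
\]
For a.e.\ $t$ we have $\int_0^t(t-s)^{-1/2}k(s)\,ds<\infty$, and then $v(t,\cdot)\in C_0(\RR)$.

An absolutely continuous function has zero derivative a.e.\ on each of its level sets. Apply this to $w(\cdot,x)$ and integrate in $x$ against $\mu$. For a.e.\ $t$ we obtain $v(t,\cdot)=0$ $\mu$-a.e.\ on $\{w(t,\cdot)=0\}$. By Step 1 this set carries $\mu-\lambda_t$. Thus $\lambda_t=\mu$ on the open set $O_t:=\{v(t,\cdot)\ne0\}$, for a.e.\ $t$.

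Now apply the same fact to $t\mapsto\int\phi\,d\lambda_t$, for $\phi\in C_c(\RR)$. It gives $\int\phi\,d\dot\lambda_t=0$ for a.e.\ $t$ such that $\operatorname{supp}\phi\subset O_t$. Let $\phi$ run through a countable set that is dense in $C_c(J)$ for each rational interval $J$. We conclude that $\dot\lambda_t$ vanishes on $O_t$, for a.e.\ $t$.
\medskip

\emph{Step 3: an inequality of Kato type.} Take a convex $j\in C^2(\RR)$ with $j'$ and $j''$ bounded, $j=0$ on $[0,\infty)$ and $j>0$ on $(-\infty,0)$. The function $v_\eps(t,\cdot):=P_\eps v(t,\cdot)$ satisfies $\LL v_\eps=-P_\eps\dot\lambda_t$, with initial value $P_\eps\nu\ge0$. Multiplying by $j'(v_\eps)$ and integrating by parts, we get
\[
\int j(v_\eps(t,x))\,dx\le-\int_0^t\int P_\eps\big[j'(v_\eps(s,\cdot))\big]\,d\dot\lambda_s\,ds .
\]
For a.e.\ $s$ the integrand converges uniformly to $j'(v(s,\cdot))$ as $\eps\downarrow0$. This limit vanishes off $O_s$. By Step 2 and dominated convergence, the right-hand side tends to $0$. Fatou's lemma gives $v\ge0$ a.e., and therefore $w\ge0$.
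\end{proof}

\subsubsection*{3.4~~A spurious solution with a continuous flow}

\begin{proof}[Proof of Proposition \ref{prop:cantor}]
Let $\Gamma$ be the ternary Cantor set, with points $x=\sum_{n\ge1}2\omega_n3^{-n}$, $\omega_n\in\{0,1\}$. A gap $J$ of generation $n=n(J)$ has length $3^{-n}$; let $m_J$ be its midpoint. By Harnack's inequality there is $c_n\ge1$, depending only on $n$, such that
\begin{equation}\label{eq:har}
f(t,m_J)\le c_nf(0,m_J),\qquad t\in[1,2],
\end{equation}
for every nonnegative solution of $\partial_tf+\frac12\partial_{xx}f=0$ on $\RR\times J$. Choose $\eps_n>0$ with $\eps_1\le1/2$ and $\eps_{n+1}\le\eps_n/3$, so small that
\[
q_n:=\PP_0\Big(\max_{s\le2\eps_n}B_s\ge3^{-n}/2\Big)\le4^{-n}/c_n .
\]
Define $\psi(x):=1+\sum_n\omega_n\eps_n$ on $\Gamma$. This function is continuous and strictly increasing, with values in $[1,2)$. Consider the closed reversed barrier $D:=\{(t,x):x\in\Gamma,\ t\le\psi(x)\}$.

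For $B$ started from $x$ at time $s$, let $\tau_D:=\inf\{t>s:(t,B_t)\in D\}$. Let $\HH((s,x),\cdot\,)$ be the law of $(\tau_D,B_{\tau_D})$ on $\{\tau_D<\infty\}$. Let $\pi_0$ be the image of the Cantor distribution under $x\mapsto(\psi(x),x)$. Put $\nu_0:=\sum_J4^{-n(J)}\delta_{m_J}$, which has mass $1/2$. We regard measures on $\RR$ as measures on $\{0\}\times\RR$.

Start the path at $(\psi(x),x)$, with $x\in\Gamma$. It can meet $D$ later only at a level $y\in\Gamma$ with $y>x$. If $x$ and $y$ first differ at the $n$-th digit, then $\psi(y)-\psi(x)\le2\eps_n$. Moreover they are separated by a gap $J_n$ of generation $n$ that depends only on $x$ and $n$. So the path must first reach $m_{J_n}$ within time $2\eps_n$, which has probability at most $q_n$.

Therefore the path meets $D$ again with probability at most $\sum q_n\le1/3$. By Blumenthal's zero-one law, $\tau_D>\psi(x)$ a.s. The strong Markov property and \eqref{eq:har} now give, for every Borel set $E$,
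\[
\HH((\psi(x),x),E)\le\sum_nq_nc_n\HH((0,m_{J_n}),E)\le\nu_0\HH(E).
\]
Hence $\pi_0\HH\le\nu_0\HH$, and $\|\pi_0\|-\|\pi_0\HH\|\ge2/3>\|\nu_0\|-\|\nu_0\HH\|$.

Choose $\beta>0$ such that $\nu:=\nu_0+\beta(\delta_{-1}+\delta_2)$ satisfies $\|\nu\|-\|\nu\HH\|=\|\pi_0\|-\|\pi_0\HH\|$. Then
\[
\pi:=\pi_0+\nu\HH-\pi_0\HH
\]
is a positive measure on $D$ with the same mass as $\nu$. Let $\mu$ be its space marginal. It is carried by $\Gamma$, so it is singular to $\nu$. Dividing $\nu$, $\pi_0$, $\pi$ and $\mu$ by $\|\nu\|$ gives probability laws $\nu$ and $\mu$.

Put $\lambda_t:=\pi([0,t]\times\cdot\,)$ and $A_t:=\{x:(t,x)\notin D\}$. The sets $A_t$ are open, dense and increasing, and \eqref{eq:side} holds. Furthermore,
\[
w^\lambda(t,x)=\int g_{t-s}(x-y)\big[(\nu-\nu\HH)-(\pi_0-\pi_0\HH)\big](ds,dy).
\]
By \eqref{eq:loc} this is a difference of expected local times at $x$ before $t\wedge\tau_D$. Both vanish when $(t,x)\in D$, so \eqref{eq:int} holds.

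The time marginal of $\pi\le\pi_0+\nu\HH$ has no atoms. For $\pi_0$ this holds because $\psi$ is injective. For $\nu\HH$ it follows from \eqref{eq:dens} and $\nu(\Gamma)=0$. So the flow is continuous and starts from $0$. The atoms of $\nu$ at $-1$ and $2$ make $w^\lambda(t,x)$ positive for large $|x|$, since $\mu$ is carried by $[0,1]$. Finally $\lambda_t=\mu$ for $t\ge2$, whereas $\lambda^*_t(\RR)=\PP_\nu(\tau\le t)<1$ for all $t$.
\end{proof}

\section{Numerical solution to the integral equations}\label{sec:num}

The algorithm of \cite[Sec.~4]{DK17} replaces the time integral by a Riemann sum and then solves for the boundary points, one time step after another. For a step $\Delta>0$ and $t_k:=k\Delta$, the discretised potential is
\begin{equation}\label{eq:W}
W_0:=0,\qquad W_k:=\Delta\sum_{j=0}^{k-1}P_{t_k-t_j}\big(\nu-\mu|_{A_j}\big).
\end{equation}
The equation $W_k(x)=0$ may have several roots or none. The choice $A_k:=\{W_k>0\}$ settles this, and it makes sense for all $\nu$ and $\mu$. For $k\ge1$ the boundary points of $A_k$ are roots of $W_k$.

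\begin{theorem}\label{thm:num}
For arbitrary $\nu$ and $\mu$, the recursion \eqref{eq:W} with $A_k=\{W_k>0\}$ satisfies
\[
\sup_{k\ge0}\ \sup_{x\in\RR}|W_k(x)-u(t_k,x)|\le10\sqrt\Delta .
\]
In particular $\{u(t_k,\cdot)>20\sqrt\Delta\}\subset\{W_k>10\sqrt\Delta\}\subset\CC_{t_k}$.
\end{theorem}
\begin{proof}
Let $\lambda_t:=\mu|_{A_k}$ for $t\in[t_k,t_{k+1})$. For such $t$ we compare $w^\lambda(t,\cdot)$ with $W_k$. We use $\|\nu-\lambda_s\|\le2$ and $|\dot p_r(x)|\le-\dot p_r(0)$, and we estimate separately the contribution of times after $t_{k-1}$. This gives
\begin{align}
|w^\lambda(t,\cdot)-W_k|&\le2\int_0^{2\Delta}p_r(0)\,dr+2\Delta p_\Delta(0)+2\Delta\sum_{i\ge2}\big(p_{(i-1)\Delta}(0)-p_{(i+1)\Delta}(0)\big)\nonumber\\
&=\sqrt{2\Delta/\pi}\,\big(2\sqrt2+2+2^{-1/2}\big)\le5\sqrt\Delta .\label{eq:quad}
\end{align}
So $\lambda$ satisfies the hypothesis of Lemma \ref{lem:comp} with $\eta=5\sqrt\Delta$. Hence $|w^\lambda-u|\le5\sqrt\Delta$, and \eqref{eq:quad} gives the result.
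\end{proof}

The order $\sqrt\Delta$ cannot be improved. If $\nu=\delta_0$, then $W_1(0)=\sqrt{\Delta/2\pi}$, while $u(\Delta,0)$ is asymptotically twice as large.

Under (S) the choice of root does not matter, as long as the chosen roots stay bounded. Limits of numerical solutions need not be monotone a priori, so this is where uniqueness in the measurable class is useful.

\begin{coroll}\label{cor:stab}
Assume (S) and let $T,R<\infty$. Let $(r^n_+,r^n_-,\lambda^n)$ satisfy \eqref{eq:side2}, with $r^n_\pm$ measurable. On each side with $a_\pm<\infty$, suppose that $r^n_\pm\le R$ and that $w^{\lambda^n}(t,\pm r^n_\pm(t))\to0$ in measure on $(0,T)$. Then $w^{\lambda^n}\to u$ uniformly on $[0,T)\times\RR$. If $\mu$ is atom-less, then also $\int_0^T\|\lambda^n_t-\lambda^*_t\|\,dt\to0$.
\end{coroll}
\begin{proof}
From any subsequence we extract a further one along which two things hold. The densities $\alpha^n$ converge weak-$*$ in $L^\infty(dt\otimes\mu)$ to the density of a flow $\lambda$, and the residuals tend to $0$ for a.e.\ $t$. By equicontinuity and uniform decay at infinity, $w^{\lambda^n}\to w^\lambda$ uniformly.

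Let $y\ge a_+$ be rational or equal to $a_+$. For a.e.\ $t$ with $w^\lambda(t,\cdot)>0$ on $[a_+,y]$, we have $r^n_+(t)>y$ eventually. For a.e.\ $t$ with $w^\lambda(t,\cdot)<0$ on $[y,\infty)$, we have $r^n_+(t)<y$ eventually, because $r^n_+\le R$. Passing to the weak-$*$ limit gives (H1) and (H2) for these $y$, and then for all $y$ by continuity of $w^\lambda$. The left side is treated in the same way.

By Proposition \ref{prop:relax}, $\lambda=\lambda^*$. If $\mu$ is atom-less, the density of $\lambda^*$ is an indicator function. Weak-$*$ convergence of $[0,1]$-valued functions to it then implies convergence in $L^1$.
\end{proof}

The bound \eqref{eq:quad} holds for any choice of the sets $A_k$. So Corollary \ref{cor:stab} applies to the recursion of \cite{DK17} with any bounded selection of roots. The selected points may even fail to be roots at a vanishing fraction of the time steps.

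\end{document}
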